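\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm,booktabs,natbib}
\usepackage[margin=1in]{geometry}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\newtheorem{assumption}{Assumption}[section]
\newtheorem{example}{Example}[section]
\DeclareMathOperator{\var}{Var}

\begin{document}

\title{Sharp Limits on Adaptive Designs \\ for Cluster Randomized Experiments}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This paper studies how much precision a cluster randomized experiment can gain by adapting to its own outcomes. By adapting, we mean that the choice of clusters, their treatments and the units interviewed within them may depend on everything observed so far. We consider binary outcomes with arbitrarily distributed cluster effects and non-ignorable cluster sizes. With intracluster correlation $\rho$ and $m$ interviews per cluster, conventional subsampling has design effect $1+(m-1)\rho$. We show that every unbiased adaptive rule with $m$ interviews on average has design effect at least $m\rho/(1-(1-\rho)^m)$, and that this bound is sharp for every integer $m$ and every $\rho$. We deduce that no experiment and no estimator can improve on the asymptotic variance of the best conventional design with the same budget by more than the factor $\max_{x>0}(1+1/x)(1-e^{-x})\approx1.298$. This holds in the local minimax sense at each distribution, for both the equally-weighted and the size-weighted average treatment effect, and the constant is best possible. In contrast, the gain is unbounded once the outcome can take three values.
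\end{abstract}

\section{Introduction}

Cluster randomized experiments are expensive, and their budgets are usually planned with one formula. If $m$ units are interviewed per cluster and the intracluster correlation is $\rho$, then the variance of a mean is inflated by the design effect $1+(m-1)\rho$ \citep{kish,raudenbush}. The formula presumes that the units are chosen without regard to their outcomes. The same presumption is Assumption 2.2(c) in \citet{bcst}, who develop inference for experiments with non-ignorable cluster sizes, stratified assignment and subsampling within clusters. They close their paper with a conjecture about efficiency for a given design. In this paper, we ask how far such designs are from the best that any experiment could achieve with the same budget.

To see why the distance might be large, consider a village-level intervention against an infection that is concentrated in a few villages. Most interviews take place in villages without cases and reveal little. It is natural to leave a village after a run of negative results and to spend the savings where cases have appeared. This idea motivates a large literature on adaptive sampling of rare and clustered populations. One might expect its benefit to grow without limit as the outcome becomes rarer and more concentrated.

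We show that it does not. Our first result concerns a single cluster whose binary outcomes are independent given an arbitrarily distributed cluster-specific probability. Every unbiased sequential rule that uses $m$ interviews on average has design effect at least
\begin{equation}\label{eq:estar}
e_*(m,\rho):=\frac{m\rho}{1-(1-\rho)^m}~.
\end{equation}
For each integer $m$ and each $\rho$, no larger bound is valid. Thus $m$ adaptive interviews are worth at most $1+(1-\rho)+\dots+(1-\rho)^{m-1}$ independent observations.

Our main result concerns the whole experiment. We allow the experimenter to choose clusters by size and covariates, to assign treatments by any covariate-adaptive or response-adaptive procedure, to move back and forth between clusters, and to use any estimator. At every distribution of the kind just described, the efficiency bound over all these experiments is at least $1/\kappa$ times the variance of the best conventional design, where
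\begin{equation}\label{eq:kappa}
\kappa:=\max_{x>0}\Big(1+\frac1x\Big)(1-e^{-x})=1.2984\ldots
\end{equation}
The constant is sharp. Adaptation can therefore save at most $23\%$ of the budget, whatever the prevalence, the cluster sizes and the costs. This limit is a property of binary outcomes. With three possible values, the gain can be of the order of the cluster size.

Our paper is related to work on efficient experimental design. \citet{hhk} and \citet{cytrynbaum} optimize assignment and sampling probabilities. \citet{armstrong} shows that no adaptive assignment rule improves on the resulting bounds; see also \citet{blst} and \citet{li}. Applied to clusters, these results treat the measurement of a cluster as one indivisible observation, so they do not cover adaptation within a cluster. To cover it, we combine Armstrong's likelihood argument with a duality argument in the tradition of \citet{elfving}. A reduction from many adaptively sampled coins to a single coin appears, up to constant factors, in \citet{leevaliant}, who estimate the fraction of coins biased towards heads. \citet{tao} shows that outcome feedback has no minimax value in certain problems with one common Bernoulli mean.

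Our paper is also related to survey sampling and sequential estimation. \citet{basu} and \citet{zacks} observed that optimal sampling designs are generally adaptive. \citet{thompson}, \citet{thompsonseber} and \citet{salehi} construct unbiased adaptive designs and compare them with conventional ones. The classical lower bound for sequential rules is due to \citet{wolfowitz}, and \citet{degroot} studies binomial plans that are optimal at one parameter value. As Remark \ref{rem:wolf} explains, Wolfowitz's bound leaves room for arbitrarily large gains. To our knowledge, neither \eqref{eq:estar} nor any universal limit on the gain has been established before.

Section \ref{sec:setup} describes the experiments that we compare. Section \ref{sec:main} states the results, and Section \ref{sec:num} illustrates them numerically. All proofs are in the Appendix.

\section{Setup and Notation}\label{sec:setup}

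\subsection{Sampling Framework and Parameters of Interest}

We use the super-population of \citet{bcst}. A cluster is described by $W=(X,Y(0),Y(1))$. Here $X=(Z,N)$ consists of a covariate vector and the cluster size $N\ge1$, and $Y(a)=(Y_1(a),\dots,Y_N(a))$ contains the potential outcomes under treatment $a$. Let $\mu(a):=N^{-1}\sum_iY_i(a)$. The parameter of interest is
\[
\theta=\theta(Q):=\frac{E[\omega(\mu(1)-\mu(0))]}{E[\omega]}~,
\]
where $Q$ is the distribution of $W$. The choice $\omega=1$ gives the equally-weighted effect, and $\omega=N$ gives the size-weighted effect.

Listing a new cluster costs $c>0$ and reveals its $X$. Interviewing a unit costs $1$ and reveals its outcome under the cluster's treatment. The treatment $a$ is fixed at the first interview, at an additional cost $c_a(X)\ge0$. Committing to it earlier is a special case. A listed cluster may also be left without treatment or interviews.

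\begin{assumption}\label{ass:iid}
The clusters $W_1,W_2,\dots$ are i.i.d.\ with distribution $Q$. Moreover, $E[N^2]$, $E[\omega^2\mu(a)^2]$ and $E[c_a(X)]$ are finite for $a\in\{0,1\}$.
\end{assumption}

No cluster is seen under both treatments. The dependence between $Y(0)$ and $Y(1)$ given $X$ therefore affects neither the data nor $\theta$, and we take them to be conditionally independent under $Q$. Assumption \ref{ass:iid} suffices for Theorem \ref{thm:bound}. The universal constant requires one more assumption.

\begin{assumption}\label{ass:binary}
For each $a$ there is an unobserved $P(a)\in[0,1]$ such that, given $(X,P(a))$, the outcomes $Y_1(a),\dots,Y_N(a)$ are i.i.d.\ Bernoulli$(P(a))$.
\end{assumption}

The distribution of $P(a)$ given $X$ is unrestricted, so cluster sizes may be non-ignorable. The assumption includes the beta-binomial model, as well as logit and probit models with cluster-level covariates and arbitrarily distributed cluster effects. We write
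\[
\eta_a:=E[\mu(a)|X]~,\qquad v_a:=\eta_a(1-\eta_a)~,\qquad \rho_a:=\var[P(a)|X]/v_a~.
\]
These are functions of $X$, and we set $0/0=0$ unless a value is specified by continuity.

\subsection{Experiments and Plans}

An \emph{experiment with budget $B$} is a sequence of listings and interviews whose total cost never exceeds $B$. Each step, including each choice of treatment, is a measurable function of all earlier observations and an independent randomization device. This definition includes stratified designs, matched pairs, rerandomization, pilot studies and designs that revisit clusters.

A \emph{plan} $d$ is a rule of the same kind for one listed cluster, with no budget constraint. Its record $D$ consists of $X$, the randomization device, and the interviews and their results. Let $C(d)$ be its expected cost, including $c$. A function $U$ of the record is \emph{unbiased} if $E[\omega^2U^2]<\infty$ and $E[U|W]=\mu(1)-\mu(0)$ almost surely. Define
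\[
V(d,U):=C(d)\,\frac{E[\omega^2(U-\theta)^2]}{E[\omega]^2}~,\qquad V^*:=\inf_{d,\ U\text{ unbiased}}V(d,U)~.
\]
Theorem \ref{thm:bound} shows that $V^*$ is the efficiency bound over all experiments.

A \emph{conventional plan} is specified by functions $\pi_a\ge0$ and $m_a\in[1,N]$ of $X$, with $\pi_0+\pi_1\le1$. It assigns treatment $A=a$ with probability $\pi_a$ and then interviews a simple random sample. The sample size is randomized between $\lfloor m_a\rfloor$ and $\lceil m_a\rceil$ so as to have mean $m_a$. With $\bar Y(a)$ denoting the sample mean, the plan uses the unbiased statistic
\[
U=\eta_1-\eta_0+\frac{I\{A=1\}}{\pi_1}(\bar Y(1)-\eta_1)-\frac{I\{A=0\}}{\pi_0}(\bar Y(0)-\eta_0)~.
\]
We allow $\pi_a=0$ only where $\var[\bar Y(a)|X]=0$. For this plan,
\begin{equation}\label{eq:conv}
V(d,U)=\Big(c+E\Big[\sum_a\pi_a(c_a+m_a)\Big]\Big)\,E\bigg[\frac{\omega^2}{E[\omega]^2}\Big((\eta_1-\eta_0-\theta)^2+\sum_a\frac{\var[\bar Y(a)|X]}{\pi_a}\Big)\bigg]~.
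\end{equation}
Let $V^{\rm conv}$ be the infimum of \eqref{eq:conv} over conventional plans.

\begin{remark}
Suppose that $X$ has finite support and that $\pi_1=1-\pi_0$ is constant. The second factor in \eqref{eq:conv} is then the variance in Theorem 3.2 or 3.5 of \citet{bcst} under block randomization stratified on $X$.
\end{remark}

Under Assumption \ref{ass:binary}, $\var[\bar Y(a)|X]=v_a\,e_K(m_a,\rho_a)/m_a$, where
\begin{equation}\label{eq:kish}
e_K(m,\rho):=1+(m-1)\rho+(1-\rho)\delta(m)~,\qquad \delta(m):=\frac{(m-j)(j+1-m)}{j(j+1)}~,\quad j=\lfloor m\rfloor~.
\end{equation}
This is the usual design effect, plus a rounding term that vanishes at integers. For any design effect $e$, let $\mathcal V(e)$ be the infimum of \eqref{eq:conv} with $\var[\bar Y(a)|X]$ replaced by $v_a\,e(m_a,\rho_a)/m_a$. In particular, $V^{\rm conv}=\mathcal V(e_K)$.

\begin{example}\label{ex:screen}
The following \emph{screening rule} is not conventional. Interview $m$ units at random. If all their outcomes are zero, stop and report $T=0$. Otherwise interview the whole cluster, count the number $K$ of nonzero outcomes, and report
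\[
T=\frac{\mu(a)}{\chi(K)}~,\qquad \chi(K):=1-\binom{N-K}{m}\Big/\binom Nm~.
\]
Since $\chi(K)$ is the probability of continuing, $T$ is unbiased for $\mu(a)$ in every cluster. The weighting is that of \citet{thompson}.
\end{example}

\section{Main Results}\label{sec:main}

\subsection{The Design Effect of Adaptive Subsampling}\label{sec:one}

We begin with one cluster under one treatment. Let $P$ have distribution $F$ on $[0,1]$, with mean $\eta\in(0,1)$ and intracluster correlation $\rho:=\var[P]/(\eta(1-\eta))$. Given $P=p$, let $Y_1,\dots,Y_N$ be i.i.d.\ Bernoulli$(p)$. Let $\xi$ be an independent randomization device.

An \emph{unbiased sequential rule} consists of a stopping time $\tau\in\{1,\dots,N\}$ with respect to $(\xi,Y_1,\dots,Y_k)_{k\ge1}$ and a function $T$ of $(\xi,Y_1,\dots,Y_\tau)$ such that $E_p[T]=p$ and $E_p[T^2]<\infty$ for all $p\in[0,1]$. The rule may be tailored to $F$. Its average sample size is $m:=E[\tau]$ and its design effect is $m\var[T]/(\eta(1-\eta))$. Here, moments without a subscript include the randomness of $P$. We set $e_*(m,0)=1$ by continuity.

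\begin{theorem}\label{thm:deff}
(a) For every $F$ and every unbiased sequential rule,
\[
\frac{m\var[T]}{\eta(1-\eta)}\ \ge\ e_*(m,\rho)=\frac{m\rho}{1-(1-\rho)^m}~.
\]
(b) For every integer $m\ge1$ and $\rho\in(0,1)$, there are distributions $F_N$ under which the screening rule has average sample size tending to $m$, intracluster correlation tending to $\rho$, and design effect tending to $e_*(m,\rho)$ as $N\to\infty$.
\end{theorem}

For $\rho\in\{0,1\}$ and integer $m$, the sample mean attains the bound.

\begin{remark}\label{rem:wolf}
The inequality of \citet{wolfowitz} states that $\var_p[T]E_p[\tau]\ge p(1-p)$. If $E_p[\tau]$ does not depend on $p$, it shows that the design effect is at least $1+(m-1)\rho$. For general rules, it gives only
\[
\var[T]\ge\var[P]+\frac1mE\big[\sqrt{P(1-P)}\big]^2~.
\]
Let $F=(1-\varepsilon)\delta_0+\varepsilon\delta_\rho$ and $\varepsilon\to0$, where $\delta_p$ is the point mass at $p$. The implied bound on the design effect tends to $m\rho$, which can be arbitrarily small. The reason is that the inequality ignores the interviews needed to discover which clusters deserve more interviews. Theorem \ref{thm:deff} accounts for them. In particular, $e_*\ge1$, so adaptive subsampling never improves on the same number of independent observations.
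\end{remark}

\subsection{The Efficiency Bound over All Experiments}

Theorem \ref{thm:deff} concerns unbiased rules that treat clusters separately. The next result shows that these two restrictions cost nothing to first order. It allows real-valued outcomes and any dependence within clusters.

Given $(d,U)$, apply $d$ to successive clusters until the next step would exceed the budget. With sums running over the completed clusters, define
\[
\hat\theta_B:=\frac{\sum_g\omega_gU_g}{\sum_g\omega_g}~,\qquad \hat V_B:=\frac{B\sum_g\omega_g^2(U_g-\hat\theta_B)^2}{(\sum_g\omega_g)^2}~.
\]
For a bounded function $h(W)$ with mean zero, define local alternatives by $dQ_{B,t}:=(1+th/\sqrt B)\,dQ$ for large $B$, and let $\theta_{B,t}:=\theta(Q_{B,t})$. A \emph{loss} is a lower semicontinuous, nondecreasing, nonnegative function of $|x|$.

\begin{theorem}\label{thm:bound}
Suppose Assumption \ref{ass:iid} holds.

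(a) For every plan $d$, unbiased $U$, bounded mean-zero $h$ and $t\in\mathbb R$, under $Q_{B,t}$,
\[
\sqrt B(\hat\theta_B-\theta_{B,t})\xrightarrow{d}N(0,V(d,U))\qquad\text{and}\qquad\hat V_B\xrightarrow{p}V(d,U)~.
\]

(b) For every $V\in(0,V^*)$ there is a bounded mean-zero $h$ such that $\sqrt B(\theta_{B,t}-\theta)\to t\sqrt V$ and the following holds. For any experiments with budgets $B\to\infty$, any estimators $\tilde\theta_B$ and any loss $L$,
\[
\sup_{\mathcal T\subset\mathbb R\text{ finite}}\ \liminf_{B\to\infty}\ \max_{t\in\mathcal T}\ E_{Q_{B,t}}\big[L\big(\sqrt B(\tilde\theta_B-\theta_{B,t})\big)\big]\ \ge\ E\big[L(N(0,V))\big]~.
\]
Moreover, tests with asymptotic level $\alpha$ under $Q$ have asymptotic power at most $\Phi(t-\Phi^{-1}(1-\alpha))$ under $Q_{B,t}$ for $t>0$.
\end{theorem}

\subsection{The Largest Gain from Adaptation}

We can now state the main result. Recall $\kappa$ from \eqref{eq:kappa}.

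\begin{theorem}\label{thm:main}
(a) Under Assumptions \ref{ass:iid} and \ref{ass:binary}, for either choice of $\omega$,
\[
\frac{V^{\rm conv}}{\kappa}\ \le\ \mathcal V(e_*)\ \le\ V^*\ \le\ V^{\rm conv}~.
\]
In particular, the conclusions of Theorem \ref{thm:bound}(b) hold for every $V\in(0,V^{\rm conv}/\kappa)$.

(b) The supremum of $V^{\rm conv}/V^*$ over distributions and costs satisfying these assumptions, with $V^*>0$, equals $\kappa$.
\end{theorem}

To first order, the best conventional designs with budget $\kappa B$ are thus at least as precise as any experiment with budget $B$. The comparison is made separately at each $Q$, so it applies at the distributions most favorable to adaptation.

\begin{remark}
Both sides of the comparison may be tuned to $Q$. Tuning a conventional plan requires only the distribution of $X$, the means $\eta_a$ and the correlations $\rho_a$. If $\pi_0,\pi_1>0$, its statistic remains unbiased when these inputs are wrong. The same inputs determine $\mathcal V(e_*)$, so a researcher can bound the benefit of every adaptive design from the inputs of an ordinary power calculation.
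\end{remark}

\begin{remark}
Assumption \ref{ass:binary} describes the distribution at which designs are compared. The local alternatives range over the model of Assumption \ref{ass:iid}, which, like that of \citet{bcst}, leaves dependence within clusters unrestricted. We do not claim the constant $\kappa$ at distributions with other dependence structures, or for designs that use unit-level covariates.
\end{remark}

The last result shows that the restriction to two values cannot be removed.

\begin{theorem}\label{thm:three}
Let $c_0=c_1=0$. For every $N$, there is a distribution with cluster size $N$ and outcomes in $\{-1,0,1\}$, i.i.d.\ given a cluster effect, for which $V^{\rm conv}/V^*\ge N/(c+2)$.
\end{theorem}

\section{Numerical Illustration}\label{sec:num}

Table \ref{tab:deff} evaluates \eqref{eq:estar} and \eqref{eq:kish}. For example, with 50 interviews per cluster and $\rho=0.05$, no unbiased rule can reduce the design effect from $3.45$ to below $2.708$. The ratio approaches $\kappa$ when $\rho$ is small and $m\rho$ is close to $1.79$, the positive root of $e^x=1+x+x^2$. The entries for $e_*$ are best cases over distributions of the cluster effect, and the attainable gain in a given population may be smaller.

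\begin{table}[h]
\centering
\begin{tabular}{l rrr rrr}
\toprule
&\multicolumn{3}{c}{$m=10$}&\multicolumn{3}{c}{$m=50$}\\
\cmidrule(lr){2-4}\cmidrule(lr){5-7}
$\rho$&$e_K$&$e_*$&$e_K/e_*$&$e_K$&$e_*$&$e_K/e_*$\\
\midrule
0.01&1.090&1.046&1.04&1.490&1.266&1.18\\
0.05&1.450&1.246&1.16&3.450&2.708&1.27\\
0.20&2.800&2.241&1.25&10.800&10.000&1.08\\
\bottomrule
\end{tabular}
\caption{The conventional design effect and the sharp lower bound for adaptive rules.}\label{tab:deff}
\end{table}

\appendix
\section{Appendix}

\subsection{Auxiliary Results}

The first three lemmas concern the setting of Section \ref{sec:one}. Write
\[
n(p):=E_p[\tau]~,\quad R(p):=\var_p[T]~,\quad \bar R:=\int R\,dF~,\quad b:=\var[P]~,\quad s:=E[P(1-P)]~.
\]
Then $\var[T]=b+\bar R$, $\eta(1-\eta)=b+s$ and $\rho=b/(b+s)$. Theorem \ref{thm:deff}(a) is equivalent to
\begin{equation}\label{eq:goal}
\bar R\ \ge\ G_m(s,b):=\frac{b}{(1+b/s)^m-1}~,
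\end{equation}
where $G_m(s,0):=s/m$ and $G_m(0,b):=0$.

We recall the proof of Wolfowitz's inequality, because we use the same calculation again. Since $\tau$ is bounded, $E_p[T]$ is a polynomial in $p$ that can be differentiated term by term. For $p\in(0,1)$, the score is $S/(p(1-p))$ with $S=\sum_{i\le\tau}(Y_i-p)$. Hence $E_p[TS]=p(1-p)$. Wald's identities give $E_p[S]=0$ and $E_p[S^2]=p(1-p)n(p)$. By the Cauchy--Schwarz inequality,
\begin{equation}\label{eq:wolf}
R(p)\,n(p)\ge p(1-p)~.
\end{equation}

\begin{lemma}\label{lem:G}
For real $m\ge1$, the function $G_m$ is continuous and convex on $[0,\infty)^2$, nonincreasing in $b$, and at most $s/m$. The function
\[
K_m(\rho):=\frac1{1-(1-\rho)^m}-\frac1{m\rho}
\]
is nondecreasing on $(0,1)$.
\end{lemma}

\begin{proof}
We have $G_m(s,b)=s\,g(1+b/s)$, where $g(u)=(u-1)/(u^m-1)$ and $g(1)=1/m$. The function $g$ is nonincreasing because $u^m$ is convex. For $u=e^{2z}>1$, differentiation gives
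\begin{align*}
\frac{(u^m-1)^3}{mu^{m-2}}\,g''(u)&=(m-1)(u^{m+1}-1)-(m+1)(u^m-u)\\
&=2u^{(m+1)/2}\big[(m-1)\sinh((m+1)z)-(m+1)\sinh((m-1)z)\big]~.
\end{align*}
This is nonnegative because $\sinh(x)/x$ increases on $(0,\infty)$. Thus $G_m$ is the perspective of a convex function, and the claims about it follow. With $1-\rho=e^{-2z}$,
\[
K_m'(\rho)=\frac{e^{2z}}4\Big(\frac1{m\sinh^2z}-\frac m{\sinh^2(mz)}\Big)\ge0~.\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:zero}
Inequality \eqref{eq:goal} holds for $F=w_0\delta_0+w_1\delta_q$ with $q,w_0,w_1\in(0,1)$.
\end{lemma}

\begin{proof}
Let $R_0,n_0$ and $R_1,n_1$ be the values of $R,n$ at $0$ and at $q$. Put
\[
\gamma:=\frac q{1-q}~,\qquad y:=\log(1+\gamma)~,\qquad r:=\frac{(1+w_0\gamma)^m-1}{w_0}\ge\gamma~.
\]
Since $b=w_0w_1q^2$ and $s=w_1q(1-q)$, we must show that $\bar R/(w_1q^2)\ge1/r$.

\emph{Step 1.} We claim that
\begin{equation}\label{eq:two}
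\frac{R_1}{q^2}\ge\frac1{\gamma n_1}\qquad\text{and}\qquad\frac{R_0+R_1}{q^2}\ge\frac1{e^{yn_0}-1}~.
\end{equation}
The first inequality is \eqref{eq:wolf}. The second uses a change of measure, as in \citet{chapman}. Under $p=0$, the record consists of $\xi$ and $\tau$ zeros. Given $\xi$, the same record has probability $e^{-y\tau}$ under $p=q$. For any statistic $T'$, therefore,
\[
E_0[T'^2]+E_q[(T'-q)^2]\ \ge\ E_0\big[T'^2+e^{-y\tau}(T'-q)^2\big]\ \overset{(1)}\ge\ E_0\Big[\frac{q^2}{1+e^{y\tau}}\Big]\ \overset{(2)}\ge\ \frac{q^2}{1+e^{yn_0}}~,
\]
where (1) minimizes over the value of $T'$, and (2) uses the convexity of $1/(1+e^z)$ on $z\ge0$. For $T'=uT+(1-u)q/2$, the left side is $u^2(R_0+R_1)+(1-u)^2q^2/2$. Its minimum over $u$ is $q^2/(2+q^2/(R_0+R_1))$. This proves \eqref{eq:two}.

\emph{Step 2.} Let $k_0:=\log(1+r)/y$ and $k_1:=r/\gamma$. We claim that
\begin{equation}\label{eq:k}
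w_0k_0+w_1k_1\ge m~.
\end{equation}
The difference between the two sides is $f(r)$, where
\[
f(x):=\frac{w_0\log(1+x)}y+\frac{w_1x}\gamma-\frac{\log(1+w_0x)}{\log(1+w_0\gamma)}~.
\]
We have $f(\gamma)=0$. The function $\psi(x):=\int_0^1(1+x)^{-t}dt$ is convex, and it equals $x/((1+x)\log(1+x))$ for $x>0$. Hence
\[
\gamma f'(\gamma)=w_0\psi(\gamma)+w_1\psi(0)-\psi(w_0\gamma)\ge0~.
\]
Since $(1+\gamma)y\ge\gamma$, for $x\ge\gamma$ we also have
\[
\frac d{dx}\big[(1+w_0x)f'(x)\big]=w_0w_1\Big(\frac1\gamma-\frac1{(1+x)^2y}\Big)\ge0~.
\]
So $f'\ge0$ on $[\gamma,\infty)$, which proves \eqref{eq:k}.

\emph{Step 3.} Define $\lambda\in(0,1)$ by
\[
\frac\lambda{1-\lambda}=\frac{w_0}{w_1}\cdot\frac\gamma{(1+r)y}~.
\]
Then $\lambda\le w_0/w_1$, because $(1+r)y\ge\gamma$. By \eqref{eq:two},
\[
\frac{\bar R}{w_1q^2}\ \ge\ \frac{\lambda(R_0+R_1)+(1-\lambda)R_1}{q^2}\ \ge\ \frac\lambda{e^{yn_0}-1}+\frac{1-\lambda}{\gamma n_1}~.
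\]
The right side is convex in $(n_0,n_1)$. At $(k_0,k_1)$ it equals $1/r$, and its gradient is
\[
-r^{-2}\big(\lambda y(1+r),\,(1-\lambda)\gamma\big)=-\beta\,(w_0,w_1)
\]
for some $\beta>0$. Since $w_0n_0+w_1n_1=m$, it is at least $1/r-\beta(m-w_0k_0-w_1k_1)$. By \eqref{eq:k}, this is at least $1/r$.
\end{proof}

\begin{lemma}\label{lem:twopoint}
Inequality \eqref{eq:goal} holds whenever $F$ is supported on at most two points.
\end{lemma}

\begin{proof}
For one point, use \eqref{eq:wolf}. Otherwise write $F=w_0\delta_{p_0}+w_1\delta_{p_1}$, with labels chosen so that $p_0(1-p_0)\le p_1(1-p_1)$. Interchanging the outcomes $0$ and $1$ if necessary, we may assume $p_0<p_1$. If $p_1=1$, then $s=0$ and there is nothing to prove. Assume $p_1<1$, and write $n_j=n(p_j)$.

Suppose first that $n_1\le n_0$. Then $p_j(1-p_j)$ and $1/n_j$ are both nondecreasing in $j$. By \eqref{eq:wolf}, Chebyshev's sum inequality and Jensen's inequality,
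\[
\bar R\ge\sum_jw_j\frac{p_j(1-p_j)}{n_j}\ge s\sum_j\frac{w_j}{n_j}\ge\frac sm\ge G_m(s,b)~.
\]

Suppose next that $n_1>n_0$, so that $n_1\ge m$. By Lemma \ref{lem:zero}, we may assume $p_0>0$. Represent $Y_i=\max\{I_i,J_i\}$ using independent sequences $I_i\sim\text{Bernoulli}(\alpha)$ and $J_i\sim\text{Bernoulli}(\beta)$. Then $E_{\alpha,\beta}[T]=\alpha+(1-\alpha)\beta$. With $\beta=p_0$, the two support points correspond to $\alpha=0$ and $\alpha=q:=(p_1-p_0)/(1-p_0)$. Let
\[
S:=\sum_{i\le\tau}(1-I_i)(J_i-p_0)~.
\]
The score for $\beta$ at $p_0$, based on $(I_i,Y_i)_{i\le\tau}$, is $S/(p_0(1-p_0))$. As in the proof of \eqref{eq:wolf}, for every $\alpha$,
\[
E_{\alpha,p_0}[S]=0~,\quad E_{\alpha,p_0}[TS]=p_0(1-p_0)(1-\alpha)~,\quad E_{\alpha,p_0}[S^2]=p_0(1-p_0)(1-\alpha)E_{\alpha,p_0}[\tau]~.
\]
Put $\Lambda:=p_0(1-p_0)(1-w_1q)$. Averaging over the two support points gives $E[S]=0$, $E[TS]=\Lambda$ and
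\[
E[S^2]=p_0(1-p_0)(m-w_1qn_1)\le\Lambda m~.
\]
Consequently, $T':=(T-S/m-p_0)/(1-p_0)$ satisfies
\begin{equation}\label{eq:peel}
\var[T]\ge\Lambda/m+(1-p_0)^2\var[T']~.
\end{equation}

Regard the $J_i$ as part of the randomization device. Then $(\tau,T')$ is an unbiased sequential rule for the sequence $I_i$, with average sample size $m$ under $F':=w_0\delta_0+w_1\delta_q$. The variance of $F'$ is $b/(1-p_0)^2$. Its intracluster correlation $\rho'$ satisfies
\[
\frac b\rho-\frac b{\rho'}=\eta(1-\eta)-(1-p_0)^2w_1q(1-w_1q)=\Lambda~,
\]
so $\rho'\ge\rho$. Applying Lemma \ref{lem:zero} to $T'$ in \eqref{eq:peel}, and then Lemma \ref{lem:G}, we obtain
\[
\frac{\var[T]}b\ \ge\ \frac1{m\rho}+K_m(\rho')\ \ge\ \frac1{m\rho}+K_m(\rho)=\frac1{1-(1-\rho)^m}~.\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:ratio}
For all real $m\ge1$ and $\rho\in[0,1]$, we have $e_K(m,\rho)\le\kappa\,e_*(m,\rho)$.
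\end{lemma}

\begin{proof}
By continuity, assume $\rho\in(0,1)$. Put $y=-\log(1-\rho)$, $x=my$ and $\delta=\delta(m)$. Then
\[
\frac{e_K}{e_*}=(1-e^{-x})\Big(1+\frac{1+\delta}{m(e^y-1)}\Big)\le(1-e^{-x})\Big(1+\frac{1+\delta}{x(1+y/2)}\Big)~.
\]
If $y\ge2\delta$, this is at most $\kappa$. For the other case, note that $\delta\le1/8$ and $m\delta\le1/5$. Indeed, $m\delta=f(1-f^2)/2\le1/(3\sqrt3)$ for $m=1+f\in[1,2)$, and $m\delta\le1/8$ for $m\ge2$. So $y<2\delta$ implies $x<2/5$. Using $(1-e^{-x})/x\le1/(1+x/2)$, we then have
\[
\frac{e_K}{e_*}\le\frac{x+9/8}{1+x/2}<1.28<\frac32(1-e^{-2})\le\kappa~.\qedhere
\]
\end{proof}

The next two lemmas use only Assumption \ref{ass:iid}. Let $\varphi:=\omega(\mu(1)-\mu(0)-\theta)/E[\omega]$. For bounded mean-zero $h$, direct calculation gives
\begin{equation}\label{eq:deriv}
\sqrt B(\theta_{B,t}-\theta)\to t\,E[h\varphi]~.
\end{equation}

\begin{lemma}\label{lem:dual}
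For every $V\in(0,V^*)$, there is a bounded mean-zero $h$ with $E[h\varphi]=\sqrt V$ and
\begin{equation}\label{eq:info}
E\big[E[h|D]^2\big]\le C(d)\quad\text{for every plan }d~.
\end{equation}
\end{lemma}

\begin{proof}
Let $\mathcal H$ consist of the functions $f=f_X(X)+f_0(X,Y(0))+f_1(X,Y(1))$ with square-integrable terms and $E[f_a|X]=0$. The three terms are orthogonal by conditional independence, so $\mathcal H$ is a closed subspace of $L^2(Q)$. It contains $\varphi$. For $f\in\mathcal H$, define
\[
\|f\|_*:=\inf\Big\{\sqrt{C(d)E[T^2]}\ :\ T\text{ is a function of the record of }d,\ E[T|W]=f\Big\}~.
\]
The substitution $T=\omega(U-\theta)/E[\omega]$ shows that $\|\varphi\|_*^2=V^*$.

We claim that $\|\cdot\|_*$ is a seminorm. Homogeneity is immediate. For subadditivity, take two pairs $(d_k,T_k)$ with costs $C_k$ and second moments $M_k>0$. Use $d_k$ with probability $\lambda_k\propto\sqrt{M_k/C_k}$ and report $T_k/\lambda_k$. The conditional means given $W$ add, and the product of cost and second moment is $(\sqrt{C_1M_1}+\sqrt{C_2M_2})^2$.

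The seminorm is bounded by a multiple of the $L^2$ norm. To see this, choose $A$ by a fair coin, interview every unit and report $f_X+2f_A$. This plan has finite cost, and the second moment is at most $2E[f^2]$.

By the Hahn--Banach and Riesz representation theorems, there is $h_0\in\mathcal H$ with $E[h_0\varphi]=\sqrt{V^*}$ and $E[h_0f]\le\|f\|_*$ for all $f\in\mathcal H$. Fix a plan and put $T=E[h_0|D]$. The treatment is determined by $X$ and the randomization device, so splitting according to the treatment shows that $E[T|W]\in\mathcal H$. Thus
\[
E[T^2]=E\big[h_0E[T|W]\big]\le\sqrt{C(d)E[T^2]}~,
\]
and $h_0$ satisfies \eqref{eq:info}.

Choose a bounded $h_1$ within $\varepsilon$ of $h_0$ in $L^2$. Since $C(d)\ge c$, the function $h=(h_1-E[h_1])/(1+\varepsilon/\sqrt c)$ also satisfies \eqref{eq:info}. Since $E[\varphi]=0$, we have $E[h\varphi]>\sqrt V$ for small $\varepsilon$. Shrinking $h$ gives equality.
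\end{proof}

\begin{lemma}\label{lem:inter}
Let $h$ be bounded, have mean zero and satisfy \eqref{eq:info}. In an experiment with budget $B$, let $H_g$ be the conditional mean of $h(W_g)$ given all the data. The likelihood ratio of the data under $Q_{B,t}$ relative to $Q$ is $\prod_g(1+tH_g/\sqrt B)$. Under $Q$, along any sequence of experiments,
\[
\sum_gH_g^2\le B+O_P(\sqrt B)~.
\]
\end{lemma}

\begin{proof}
We include the randomization device in the data. Let $\sigma$ denote a treatment together with a list of interviewed units, with $\sigma=\emptyset$ before the first interview. Let $D_\sigma$ consist of $X$ and the corresponding outcomes, and put $h_\sigma:=E[h|D_\sigma]$.

Given the randomization device, the event that the experiment has produced particular lists $\sigma_g$ is determined by the variables $D_{\sigma_g}(W_g)$. Given the history at any step, the clusters are therefore independent, and a listed cluster $g$ has distribution $Q(\cdot|D_{\sigma_g})$. At most $B/c$ clusters are listed. Taking the conditional mean of $\prod_{g\le B/c}(1+th(W_g)/\sqrt B)$ gives the stated likelihood ratio, with $H_g=0$ for unlisted clusters.

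For each value of $N$, define by backward induction
\[
\Psi_\sigma:=\max\Big\{h_\sigma^2,\ \max_{\sigma'}\big(E[\Psi_{\sigma'}|D_\sigma]-\text{cost}(\sigma,\sigma')\big)\Big\}~.
\]
Here $\sigma'$ ranges over the finitely many extensions of $\sigma$ by one interview, and the cost of a first interview includes $c_a(X)$. Then $h_\sigma^2\le\Psi_\sigma\le\|h\|_\infty^2$. The plan $d$ that always takes the first maximizing action satisfies, by \eqref{eq:info},
\[
E[\Psi_\emptyset]=E\big[E[h|D]^2\big]-(C(d)-c)\le c~.
\]

Now consider the sum of $\Psi_{\sigma_g}$ over listed clusters, minus the money spent. Its conditional mean increment is nonpositive at a listing, by the last display, and at an interview, by the definition of $\Psi$. So it is a supermartingale that starts at zero. The cost of each step is known before the step is taken, so the martingale part has increments bounded by $\|h\|_\infty^2$. There are at most $B/\min\{c,1\}$ steps. Hence $\sum_gH_g^2\le\sum_g\Psi_{\sigma_g}\le B+O_P(\sqrt B)$.
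\end{proof}

\subsection{Proofs of Theorems}

\begin{proof}[Proof of Theorem \ref{thm:deff}]
(a) We write $F$ as a mixture of distributions that have at most two support points and all give average sample size $m$. On $\{p:n(p)=m\}$, use point masses. Let
\[
\Delta:=\int(n-m)_+\,dF=\int(m-n)_+\,dF~.
\]
If $\Delta>0$, then for each pair with $n(p)<m<n(p')$ use the distribution
\[
\frac{n(p')-m}{n(p')-n(p)}\,\delta_p+\frac{m-n(p)}{n(p')-n(p)}\,\delta_{p'}~,
\]
with mixing measure $\Delta^{-1}(n(p')-n(p))\,F(dp)F(dp')$. Integration recovers $F$.

Let $\tilde R$, $\tilde s$ and $\tilde b$ be the values of $\bar R$, $s$ and $b$ for a random component of this mixture. Then $E[\tilde R]=\bar R$ and $E[\tilde s]=s$, while $E[\tilde b]\le b$ by the law of total variance. By Lemmas \ref{lem:twopoint} and \ref{lem:G},
\[
\bar R\ge E[G_m(\tilde s,\tilde b)]\ge G_m(s,E[\tilde b])\ge G_m(s,b)~.
\]

(b) Let $F_N=(1-\varepsilon)\delta_0+\varepsilon\delta_\rho$ with $\varepsilon=N^{-2}$. Its mean is $\varepsilon\rho$, and its intracluster correlation is $(1-\varepsilon)\rho/(1-\varepsilon\rho)\to\rho$. The screening rule has $m\le E[\tau]\le m+\varepsilon N$. With $K\sim\text{Binomial}(N,\rho)$,
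\begin{equation}\label{eq:screen}
\frac{E[T^2]}\varepsilon=E\Big[\frac{(K/N)^2}{\chi(K)}\Big]\to\frac{\rho^2}{1-(1-\rho)^m}~.
\end{equation}
The limit follows by bounded convergence, since $\chi(K)\ge K/N$. As $E[T]^2=o(\varepsilon)$, the design effect tends to $e_*(m,\rho)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:bound}]
(a) Put $C=C(d)$ and $T_g=\omega_g(U_g-\theta)/E[\omega]$. Under $Q$, the number of completed clusters divided by $B$ tends to $1/C$, by the law of large numbers. Kolmogorov's maximal inequality and the law of large numbers then give
\[
\sqrt B(\hat\theta_B-\theta)=\frac C{\sqrt B}\sum_{g\le B/C}T_g+o_P(1)\qquad\text{and}\qquad\hat V_B\xrightarrow pC\,E[T_1^2]=V(d,U)~.
\]
The leading term is asymptotically normal, jointly with the log likelihood ratio of $(W_g)_{g\le B/c}$. Their limiting covariance is $tE[T_1h]=tE[\varphi h]$. The claims follow from contiguity, Le Cam's third lemma and \eqref{eq:deriv}.

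(b) Take $h$ from Lemma \ref{lem:dual}, and let $J_B:=\sum_gH_g^2/B$. Following \citet{armstrong}, we give the experimenter one further observation $\zeta$. Given the data, it is distributed as $N(tj_B,j_B)$ under $Q_{B,t}$, where $j_B:=(1-J_B)_+$. Lower bounds for this enlarged experiment apply to the original one.

By Lemma \ref{lem:inter} and a Taylor expansion, the enlarged experiment has likelihood ratio
\[
\mathcal L_t=\exp\Big(t\Delta_B-\frac{t^2}2\max\{J_B,1\}+O(B^{-1/2})\Big)~,\qquad\Delta_B:=\zeta+\frac1{\sqrt B}\sum_gH_g~.
\]
The remainder has a deterministic bound. The quantity $\max\{J_B,1\}$ is bounded, and it tends to $1$ in probability under $Q$.

Since $E[\mathcal L_{\pm1}]=1$, the sequence $\Delta_B$ is tight. Since $\mathcal L_t^2$ is at most a constant times $\mathcal L_{2t}$, the sequence $\mathcal L_t$ is uniformly integrable. Every weak limit $\Delta$ of $\Delta_B$ therefore satisfies $E[e^{t\Delta}]=e^{t^2/2}$ for all $t$. Thus $\Delta_B\xrightarrow dN(0,1)$ and $\log\mathcal L_t=t\Delta_B-t^2/2+o_P(1)$.

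The enlarged experiments are hence locally asymptotically normal with information one. By \eqref{eq:deriv}, the parameter has derivative $\sqrt V$. The local asymptotic minimax theorem \citep[Theorem 3.11.5]{vw} states that under these two conditions the local minimax risk is at least $E[L(N(0,V))]$. The power bound follows from the same expansion and the Neyman--Pearson lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
(a) The first inequality follows from Lemma \ref{lem:ratio}, and the third from the definition of $V^*$. For the second, fix a plan $d$ and an unbiased $U$. Let $\pi_a:=P\{A=a|X\}$. Let $m_a\in[1,N]$ be the expected number of interviews given $X$ and $A=a$, with $m_a=1$ if $\pi_a=0$. Then $C(d)$ equals the first factor in \eqref{eq:conv}.

Condition on $X$. The function $u_a:=E[UI\{A=a\}|W]$ depends on the outcomes only through $Y(a)$. The contribution to $E[U|W]$ from the event of no interview is constant. By unbiasedness, the independent variables $u_1-\mu(1)$ and $u_0+\mu(0)$ have a constant sum. Each of them is therefore constant.

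If $\pi_a=0$, it follows that $\mu(a)$ is constant, so $v_a=0$. If $\pi_a>0$, it follows that there is a constant $k_a$ for which $T:=(2a-1)\pi_aU-k_a$ satisfies $E[T|Y(a),A=a]=\mu(a)$ almost surely. We claim that
\begin{equation}\label{eq:arm}
\pi_a^2\var[U|X,A=a]=\var[T|X,A=a]\ \ge\ v_a\,e_*(m_a,\rho_a)/m_a~.
\end{equation}
This is trivial if $v_a=0$. If $\rho_a=1$, it holds because the variance of $T$ is at least $\var[\mu(a)|X]=v_a$. In the remaining case, every vector in $\{0,1\}^N$ has positive probability. So $T$ is square integrable and unbiased for the mean of each such vector. Given $P(a)$, the outcomes in the order interviewed are i.i.d.\ Bernoulli and independent of the randomization device. The plan and $T$ thus form an unbiased sequential rule, and Theorem \ref{thm:deff}(a) gives \eqref{eq:arm}.

By \eqref{eq:arm} and the law of total variance,
\[
E[(U-\theta)^2|X]\ \ge\ (\eta_1-\eta_0-\theta)^2+\sum_a\frac{v_a\,e_*(m_a,\rho_a)}{\pi_am_a}~.
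\]
Hence $V(d,U)\ge\mathcal V(e_*)$.

(b) Fix an integer $m\ge1$ and $\rho\in(0,1)$. Let $X$ be constant, and let $P(0)$ and $P(1)$ have the distribution $F_N$ from the proof of Theorem \ref{thm:deff}(b). Then $\theta=0$, $b=\varepsilon(1-\varepsilon)\rho^2$ and $s=\varepsilon\rho(1-\rho)$. Set $c_0=c_1=0$ and $c=m^2\rho/(1-\rho)$.

Since $\pi_0+\pi_1\le1$, two applications of the Cauchy--Schwarz inequality show that every conventional plan has
\begin{equation}\label{eq:cs}
V(d,U)\ \ge\ \Big(\sum_a\pi_a(c+m_a)\Big)\Big(\sum_a\frac{b+s/m_a}{\pi_a}\Big)\ \ge\ 4\big(\sqrt{cb}+\sqrt s\big)^2~.
\end{equation}
Alternatively, choose $A$ by a fair coin, apply the screening rule and report $U=2(2A-1)T$. This gives $V^*\le4(c+m+\varepsilon N)E[T^2]$. By \eqref{eq:screen},
\[
\liminf_{N\to\infty}\frac{V^{\rm conv}}{V^*}\ \ge\ \frac{\big(\rho\sqrt c+\sqrt{\rho(1-\rho)}\big)^2\,\big(1-(1-\rho)^m\big)}{(c+m)\rho^2}=\frac{1+(m-1)\rho}{e_*(m,\rho)}~.
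\]
With $\rho=x/m$ and $m\to\infty$, the right side tends to $(1+1/x)(1-e^{-x})$. Maximizing over $x$ and using part (a) completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:three}]
Let $X$ be constant. Under each treatment, let the outcomes be independent fair signs with probability $1/N$, and all zero otherwise. Then $\theta=0$ and $\var[\bar Y(a)]\ge1/(Nm_a)$. The argument in \eqref{eq:cs}, with $b=0$ and $s=1/N$, gives $V^{\rm conv}\ge4/N$. The screening rule with $m=1$ uses at most two interviews on average and has $E[T^2]=1/N^2$. Choosing the treatment by a fair coin gives $V^*\le4(c+2)/N^2$.
\end{proof}

\end{document}
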